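\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{model}{Model}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PPAD}{\textsf{PPAD}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gain}{Gain}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[On the intractability of no-regret learning]{On the intractability of no-regret learning\\ with stationary policies in general stochastic games}
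\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a normal form game, players who follow their payoff gradients may never reach a Nash equilibrium, but their average regret vanishes at a polynomial rate. It has remained open whether any efficient method retains this guarantee in stochastic games, when players use stationary policies and compete only against stationary policies. We show that none does, unless \PPAD{} is tractable. In two-player discounted games, it is \PPAD-hard to produce \emph{any} sequence of stationary policies with inverse-polynomial average regret, even if the game is known and a single algorithm controls both players. Under the PCP-for-\PPAD{} conjecture, a proof of which was recently announced, hardness persists when the average regret, the discount factor and the number of actions are all absolute constants. The discount factor cannot be arbitrary: if it is below $1/3$, an uncoupled gradient method attains average regret $\varepsilon$ with $(SA)^{O(\log(1/\varepsilon))}$ operations in every two-player game with $S$ states and $A$ actions.
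\end{abstract}

\maketitle

\section{Introduction}

Shapley's stochastic games \cite{Sha53} are the standard model of multi-agent reinforcement learning. The players move through a set of states, and their joint action at each state fixes their current rewards and the law of the next state. In the most common approach to learning, each player keeps a stationary policy, uses it for one episode, and then revises it, typically by a gradient step. Giannou et al.\ \cite{GLMV22} proved that such methods converge with high probability to stable Nash policies when started nearby. This leaves the question of what can be guaranteed in an arbitrary game, without a favorable initialization.

Fast convergence to Nash equilibrium is out of reach even with one state \cite{CDT09}. In that case, however, gradient methods have a universal fallback. Their regret after $T$ rounds is $O(\sqrt T)$ \cite{Zin03}, so their empirical play becomes an approximate coarse correlated equilibrium (CCE) in polynomial time. We ask whether this guarantee extends to stochastic games:
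\begin{quote}
\emph{Can players who use stationary policies efficiently learn to do as well as their best stationary policy in hindsight?}
\end{quote}
The question is posed as an open problem by Farina et al.\ \cite{FKPP26}.

\para{Contributions and related work}
Three kinds of lower bounds are known, and none of them answers it. First, regret minimization is hard against an \emph{adversarial} opponent \cite{ABKSS13,BJY20}, but players in self-play are free to accommodate each other. Second, it is \PPAD-hard to find a \emph{single} stationary policy that is a CCE \cite{DGZ23,JMS23,FKPP26}, but learning produces a mixture of many policies. Third, Foster, Golowich and Kakade \cite{FGK23}, whose work is closest to ours, proved hardness in self-play when the benchmark is \emph{history-dependent}. Their deviator infers from the history which policy it is facing, whereas a stationary policy has no memory.

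The known positive results concern policies that can read a clock. For finite-horizon games, Erez et al.\ \cite{ELSKM23} give sublinear regret bounds in self-play against time-dependent Markov policies, and nonstationary CCE can be learned efficiently \cite{JLWY21,DGZ23}.

Our results are as follows.
\begin{enumerate}
\item We answer the question in the negative. Finding any distribution over stationary policies that is an approximate CCE against stationary deviations is \PPAD-hard in two-player games. No restriction is placed on its support, so the result covers every polynomial-time variant of policy gradient.
\item Under the PCP-for-\PPAD{} conjecture \cite{BPR16}, for which a proof is announced in \cite{Ope26}, this holds with constant accuracy, discount factor and number of actions. Efficient methods then cannot bring the average regret below an absolute constant.
\item We give an uncoupled method with quasi-polynomial complexity for all games with a sufficiently small discount factor. Thus the complexity of no-regret learning changes with the discount factor.
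\end{enumerate}

The main technical ingredient is a transformation that lets a \emph{random stationary} policy simulate a policy with memory. The memory is stored in the state of the game, encrypted with one-time pads. A zero-sum side game penalizes any player who stores information in this way, unless that player's policy also encodes a solution of the hard instance. A solution exists, so the benchmark can use the memory for free. A learner who has not found a solution cannot.

\section{Preliminaries}

\subsection{Setup of the game}
We use the random stopping model of \cite{GLMV22}. A game $\cG$ has $N$ players, $S$ states, at most $A$ actions per player at each state, and an initial distribution $\rho$. If the joint action $a$ is played at $s$, player $i$ receives $r_i(s,a)\in[-1,1]$, and the game moves to $s'$ with probability $P(s'\mid s,a)$. With the remaining probability, which is at least $\zeta>0$, the episode stops. The game is \emph{discounted}, with discount factor $1-\zeta$, if this probability always equals $\zeta$. All data are rational and listed explicitly, and $|\cG|$ is their total length.

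A \emph{stationary policy} $\pi_i$ assigns a mixed action of player $i$ to each state. A \emph{joint policy} $\pi$ assigns a distribution over joint actions to each state. Profiles of stationary policies are the main example; allowing correlation only strengthens our lower bounds. We write $V_i(\pi)$ for the expected total reward of player $i$ in an episode. We write $V_i(\sigma_i;\pi_{-i})$ for the same quantity when $i$ follows a rule $\sigma_i$ and the others draw their actions from the corresponding marginal of $\pi$. The \emph{occupancy} of a state, or of a state-action pair, is its expected number of occurrences in an episode.

\subsection{Solution concepts}

\begin{definition}
A distribution $\mu$ over joint policies is an \emph{$\varepsilon$-CCE} if
\[
\E_{\pi\sim\mu}\bigl[V_i(\pi_i';\pi_{-i})-V_i(\pi)\bigr]\le\varepsilon
\qquad\text{for all players $i$ and stationary policies $\pi_i'$.}
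\]
To \emph{compute} one means to output a weighted list of joint policies, of any length.
\end{definition}

The point masses that satisfy this definition are the stationary Markov CCE, for the initial distribution $\rho$, of \cite{DGZ23,FKPP26}. They include stationary Nash policies. Approximating a Nash policy of a discounted game is in \PPAD{} \cite{DLMWY23}, so computing an $\varepsilon$-CCE is no harder than \PPAD.

\subsection{Generalized circuits}\label{sec:circuits}
A generalized circuit \cite{CDT09} is a possibly cyclic circuit on variables in $[0,1]$, each of which is the output of at most one gate. Fix a tolerance $\tau\in(0,1/2)$. An arithmetic gate (constant, copy, scaling, truncated sum or truncated difference) is satisfied if its output is correct within $\tau$. A comparison gate must be correct within $\tau$ when its inputs differ by more than $\tau$. A Boolean gate must be correct within $\tau$ when its value is determined by inputs that are within $\tau$ of $0$ or $1$. We consider circuits with fan-out two and bounded scaling factors.

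Rubinstein \cite{Rub18} proved that, for some constant $\tau$, satisfying all gates is \PPAD-hard. Our statements with constant parameters use the following strengthening.
\begin{quote}
\textbf{(PCP)} There are constants $\tau,\delta>0$ such that it is \PPAD-hard to satisfy all but a $\delta$ fraction of the gates with tolerance $\tau$.
\end{quote}
This was conjectured by Babichenko, Papadimitriou and Rubinstein, who also showed that the restrictions on fan-out and scaling lose no generality \cite[proof of Theorem 2]{BPR16}. A proof is announced in the preprint \cite{Ope26}. We keep (PCP) as an explicit hypothesis wherever it is used.

\section{Learning with stationary policies}

In each episode $n=1,2,\dots$, the players commit to a joint policy $\pi_n$ and follow it until the game stops. The basic example is the policy gradient template of \cite{GLMV22},
\begin{equation}\label{eq:PG}\tag{PG}
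\pi_{i,n+1}=\proj\bigl(\pi_{i,n}+\eta_n\hat v_{i,n}\bigr),
\end{equation}
where $\hat v_{i,n}$ estimates $\nabla_{\pi_i}V_i(\pi_n)$. The \emph{regret} of player $i$ is
\[
\Reg_i(T)=\max_{\pi_i'\text{ stationary}}\ \sum_{n=1}^T\bigl[V_i(\pi_i';\pi_{-i,n})-V_i(\pi_n)\bigr].
\]
All regrets are at most $\varepsilon T$ exactly when the uniform distribution on $\pi_1,\dots,\pi_T$ is an $\varepsilon$-CCE. We consider two information models, the first for lower bounds and the second for upper bounds.

\begin{model}[Centralized learning]\label{mod:central}
One algorithm reads $\cG$ and chooses every $\pi_n$. It is \emph{efficient} if it produces $\pi_1,\dots,\pi_T$ in time $\poly(|\cG|,1/\zeta,T)$. This covers all polynomial-time implementations of \eqref{eq:PG}, with exact or sampled gradients, as well as their optimistic, softmax and actor-critic variants.
\end{model}

\begin{model}[Uncoupled learning with full feedback]\label{mod:uncoupled}
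Each player chooses their own stationary policy. After episode $n$, player $i$ observes only the Markov decision process that $\pi_{-i,n}$ induces for them, namely its initial distribution, transition kernel and their own rewards.
\end{model}

\section{Complexity analysis and results}

We present the lower bound first, then the mechanism behind it, and finally the upper bound for short episodes. The proofs are in the appendices.

\subsection{Hardness of no-regret learning}

\begin{theorem}\label{thm:main}
Consider two-player discounted games with a uniform initial distribution.
\begin{enumerate}
\item[(a)] Computing an $\varepsilon$-CCE is \PPAD-hard, even when $1/\varepsilon$ and $1/\zeta$ are at most $\poly(|\cG|)$.
\item[(b)] Under \textup{(PCP)}, there are absolute constants $\varepsilon_0,\zeta_0,A_0>0$ such that computing an $\varepsilon_0$-CCE is \PPAD-hard when $\zeta=\zeta_0$ and $A\le A_0$.
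\end{enumerate}
Both statements remain true if only deterministic stationary deviations are allowed.
\end{theorem}

\begin{corollary}\label{cor:regret}
Suppose that \PPAD{} cannot be solved in randomized polynomial time. Then, for every $\alpha>0$, no efficient randomized algorithm in Model~\ref{mod:central} guarantees
\[
\max_i\E[\Reg_i(T)]\le\poly(|\cG|,1/\zeta)\,T^{1-\alpha}
\]
in all two-player discounted games. Under \textup{(PCP)}, none guarantees $\max_i\E[\Reg_i(T)]\le\varepsilon_0T$ for a polynomial $T=T(|\cG|)$, even when $\zeta=\zeta_0$ and $A\le A_0$.
\end{corollary}

The barrier is computational. Exponential weights over all deterministic stationary policies has regret $O(\zeta^{-1}\sqrt{TS\log A})$ against that class, at exponential cost. Theorem~\ref{thm:main} says that, for stationary play, relaxing Nash equilibrium to CCE brings no advantage in worst-case polynomial-time solvability.

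\subsection{A certificate of linear regret}
Let $\mu_1,\mu_2$ be lotteries over the deterministic stationary policies of the two players, and put
\[
\Gain(\pi)=\sum_{i=1,2}\Bigl(\E_{\pi_i'\sim\mu_i}V_i(\pi_i';\pi_{-i})-V_i(\pi)\Bigr).
\]
Every sequence of play satisfies $\Reg_1(T)+\Reg_2(T)\ge\sum_n\Gain(\pi_n)$. We derive Theorem~\ref{thm:main} from the following pointwise statement.

\begin{proposition}\label{prop:certificate}
From an instance of a \PPAD-complete problem one can construct, in polynomial time, a game and a number $\varepsilon$ as in Theorem~\ref{thm:main}(a), together with a polynomial-time decoder, with the following property. There exist $\mu_1,\mu_2$ such that
\[
\Gain(\pi)\ge4\varepsilon
\]
for every joint policy $\pi$ that the decoder does not map to a solution of the instance. Under \textup{(PCP)}, the parameters can be taken as in Theorem~\ref{thm:main}(b).
\end{proposition}

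Thus regret accumulates linearly until the learner plays a policy that reveals a solution.

There is an obstruction to any statement of this kind. If $\pi$ is itself drawn from $\mu_1\otimes\mu_2$, then $\E[\Gain(\pi)]=0$. This is the coarse version of the identity behind the existence proof of Hart and Schmeidler \cite{HS89}. It shows that the lotteries must be as hard to sample as the instance is to solve, so explicit deviations cannot prove Proposition~\ref{prop:certificate}.

We therefore proceed in two steps. Appendix~\ref{app:base} builds a game in which explicit deviations \emph{with a small memory} profit against every policy that does not reveal a solution. As in \cite{FGK23}, these deviations learn about the opponent during the episode. Appendix~\ref{app:compiler} then makes that memory available to exactly those stationary players who know a solution.

\subsection{Efficient learning in games with short episodes}

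\begin{theorem}\label{thm:short}
Fix $N\ge2$ and $\zeta>1-1/(2N-1)$, and let $A\ge2$ and $\varepsilon\in(0,1/2]$. There is a method in Model~\ref{mod:uncoupled} which, when used by all players, guarantees $\max_i\Reg_i(T)\le\varepsilon T$ for all $T\ge T_0$. Both $T_0$ and the number of arithmetic operations per episode are $(SA)^{O(\log(1/\varepsilon))}$.
\end{theorem}

In this method, each player runs gradient ascent on a virtual policy defined on short histories. The player then uses the stationary policy that has the same occupancies against the opponents' latest play. When episodes are short, the feedback between these conversions is contractive.

For two players the condition is $\zeta>2/3$, and the complexity is polynomial for each fixed $\varepsilon$. By contrast, computing a single stationary Markov CCE to inverse-polynomial accuracy is \PPAD-hard already at $\zeta=15/16$ \cite{FKPP26}.

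\section{Concluding remarks}

Polynomial-time guarantees for policy gradient methods have relied on locality or on special classes of games. Our results show that some such restriction is necessary even if the goal is weakened from Nash equilibrium to vanishing regret.

Several questions remain. Our constants are small and not optimized, and we do not know the complexity for $\zeta$ between $\zeta_0$ and $2/3$. Our construction uses simultaneous moves, so it does not settle turn-based games. We also do not know whether the bound of Theorem~\ref{thm:short} can be made fully polynomial.

\appendix

\section{Clipped systems and couplings}

Let $\clip(y)=\min\{1,\max\{0,y\}\}$. A \emph{clipped system} consists of a set $\cV$ of variables and, for each $v\in\cV$, an affine function
\[
f_v(y)=c_v+\alpha_{v,1}\,y_{k_1(v)}+\alpha_{v,2}\,y_{k_2(v)},
\qquad |c_v|+|\alpha_{v,1}|+|\alpha_{v,2}|\le L.
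\]
We require each variable to occur exactly twice among the inputs $k_j(v)$. Here $L$ is a fixed positive integer, on which $O(\cdot)$ constants may depend. For $\theta\in(0,1/2]$, a \emph{$\theta$-solution} is a point $y\in[0,1]^\cV$ with
\[
\avg_v\,|y_v-\clip f_v(y)|\le\theta .
\]

\begin{lemma}\label{lem:source}
For some constant $L$, finding a $\theta$-solution is \PPAD-hard for some $\theta=\Theta(1/|\cV|)$. Under \textup{(PCP)}, it is \PPAD-hard for some constant $\theta$.
\end{lemma}

\begin{proof}
Start from a circuit as in Section~\ref{sec:circuits}. An arithmetic gate is already a clipped affine equation. Represent the comparison of $a<b$ by $\clip(\frac12+\frac{b-a}{2\tau})$. For a Boolean gate, introduce a new variable $a'=\clip(\frac{a-\tau}{1-2\tau})$ for each input $a$, and use $\clip(a'+b')$, $\clip(a'+b'-1)$ or $\clip(1-a')$ for the output. In each case, the gate is satisfied if its equations hold within $\tau/3$.

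Discard unused variables and set $f_v=0$ for variables that are not outputs. There are now at most five variables per gate, each used at most twice as an input. Fill the empty input positions, with zero coefficients, so that each is used exactly twice. A $\theta$-solution violates at most $3\theta|\cV|/\tau$ equations by more than $\tau/3$. It suffices to take $\theta=\tau/(4|\cV|)$ and $\theta=\tau\delta/15$, respectively.
\end{proof}

We also need a Boolean description of solutions. A clause is \emph{positive} if none of its literals is negated, and \emph{negative} if all of them are.

\begin{lemma}\label{lem:cnf}
In time polynomial in the size of the system and $1/\theta$, one can construct a satisfiable list $\Phi$ of positive and negative clauses, each of length $O(1/\theta)$, with the following property. Every truth assignment either decodes in polynomial time to a $\theta$-solution, or falsifies an $\Omega(\theta^4)$ fraction of $\Phi$.
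\end{lemma}

\begin{proof}
Let $q=\lceil2(L+1)/\theta\rceil$, and take a bit $b_{v,z}$ for each $v\in\cV$ and $z\in\{0,1/q,\dots,1\}$. For each $v$, list the three positive clauses $\bigvee_zb_{u,z}$ with $u=v,k_1(v),k_2(v)$. Also list the negative clause
\[
\neg b_{v,z}\vee\neg b_{k_1(v),z_1}\vee\neg b_{k_2(v),z_2}
\]
whenever $|z-\clip(c_v+\alpha_{v,1}z_1+\alpha_{v,2}z_2)|>\theta/2$. The system has an exact solution by Brouwer's theorem. Rounding it to the grid creates errors of at most $(L+1)/q\le\theta/2$, so $\Phi$ is satisfiable.

Decode an assignment by letting $y_v$ be the least $z$ with $b_{v,z}$ true, or $0$ if there is none. If $y$ is not a $\theta$-solution, at least a $\theta/2$ fraction of the equations have error above $\theta/2$. Each of them has a false clause among its own clauses, and there are at most $(q+1)^3+3$ clauses per equation.
\end{proof}

Finally, we will repeatedly use the following estimate.

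\begin{lemma}\label{lem:coupling}
Consider two episodes with stopping probabilities at least $\zeta$ and rewards in $[-1,1]$. If they are coupled step by step and ever differ with probability at most $p$, then their expected total rewards differ by at most $2p/\zeta$.
\end{lemma}

\begin{proof}
The rewards agree before the first step at which the episodes differ. From that step on, each episode has conditional expected length at most $1/\zeta$.
\end{proof}

\section{Deviations with bounded memory}\label{app:base}

An \emph{automaton} for player $i$ has a finite memory $m$, initially $0$. At state $s$ it draws an action from a distribution $\sigma_i(\cdot\mid s,m)$. After the joint action $a$ and the transition to $s'$, it replaces $m$ by a deterministic function $\operatorname{upd}_i(m,s,a,s')$. The goal of this appendix is the following.

\begin{proposition}\label{prop:base}
In time polynomial in the size of a clipped system and $1/\theta$, one can construct a two-player game $\Gamma$, with state set $\cW$ and uniform initial distribution, and automata $\sigma_1,\sigma_2$, as follows. For some $M=\theta^{-O(1)}$ that depends only on $\theta$:
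\begin{enumerate}
\item[(i)] Each player has at most $M$ actions per state and $M$ memory states, and all stopping probabilities are at least $1/M$.
\item[(ii)] Under any play, even history-dependent and correlated, every state has occupancy at most $M/|\cW|$.
\item[(iii)] Every joint policy $\pi$ either decodes in polynomial time to a $\theta$-solution, or satisfies
\[
\sum_i\bigl[V_i^\Gamma(\sigma_i;\pi_{-i})-V_i^\Gamma(\pi)\bigr]\ge1/M .
\]
\end{enumerate}
\end{proposition}

The state will perform a slow walk along the wires of the system, giving the automata time to estimate the opponent's policy. Rare transitions in the opposite direction will create the incentives. Transmitting incentives by transitions to input states follows \cite{DGZ23,JMS23}.

\subsection{A bipartite system}
Let $\cW$ contain two nodes $v,\hat v$ for each $v\in\cV$. Player 1 \emph{owns} $v$ and player 2 owns $\hat v$. Each node $w$ has two inputs $u_1(w),u_2(w)$, owned by the other player, and two affine maps $F_{w,1},F_{w,2}$:
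\begin{align*}
u_j(\hat v)&=k_j(v), & F_{\hat v,j}(z)&=\frac12+\frac{c_v+2\alpha_{v,j}z}{16L},\\
u_j(v)&=\hat v, & F_{v,j}(z)&=16L\bigl(z-\tfrac12\bigr).
\end{align*}
For $x\in[0,4]^\cW$, put
\[
F_w(x)=\frac12\sum_jF_{w,j}(x_{u_j(w)})=:b_w+\sum_jm_{w,j}\,x_{u_j(w)} .
\]
Then $|b_w|,|m_{w,j}|\le8L$ and $|F_w(x)|\le56L$. The maps $F_{\hat v,j}$ send $[0,4]$ into $[0,1]$, and the two summands of $F_v$ coincide. Hence, at every node,
\begin{equation}\label{eq:additive}
\clip F_w(x)=\frac12\sum_j\clip F_{w,j}(x_{u_j(w)}).
\end{equation}
The matrix $R(w,u)=\frac12|\{j:u_j(w)=u\}|$ is doubly stochastic and has zero diagonal.

Let $e_w=|x_w-\clip F_w(x)|$, and decode $x$ as $y_v=\clip x_v$. We have $|y_v-x_v|\le e_v$ and $|F_v(x)-f_v(x)|=16Le_{\hat v}$, so
\[
|y_v-\clip f_v(y)|\le e_v+16Le_{\hat v}+L\bigl(e_{k_1(v)}+e_{k_2(v)}\bigr).
\]
The average over $v$ of the right-hand side is at most $32L\avg_we_w$. Therefore
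\begin{equation}\label{eq:residual}
\avg_we_w^2\ge\vartheta:=\bigl(\theta/(32L)\bigr)^2
\qquad\text{unless $y$ is a $\theta$-solution.}
\end{equation}

\subsection{The game}
We will choose an integer $K$ and small rationals $h,\eta>0$, with $\eta\le h/(1024L)$. Put $\Lambda=64L$ and
\[
\varphi(p)=\max_{0\le z\le1}\bigl(pz-z^2/2\bigr),\qquad
\psi(x)=\max_{0\le p\le\Lambda}\bigl(px-\varphi(p)\bigr).
\]
At node $w$, the owner chooses $a\in\{0,4\}$. Simultaneously the other player, the \emph{reader}, chooses a price $p\in\{0,1/K,\dots,\Lambda\}$. Their rewards are
\[
\text{owner:}\quad\eta\bigl(ab_w-pa+\varphi(p)\bigr),\qquad\qquad
\text{reader:}\quad a+\eta\bigl(pa-\varphi(p)\bigr).
\]
These lie in $[-5,5]$, and we divide them by $5$ at the end. The transition kernel is $Q+\eta Z_a$, where
\begin{align*}
Q&=(1-h)I+\tfrac h4R^\top,\\
Z_a(w,\cdot)&=\sum_j\Bigl[\bigl(4|m_{w,j}|+am_{w,j}\bigr)\,\mathbf 1_{u_j(w)}
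+\bigl(4|m_{w,j}|-am_{w,j}\bigr)\,Q(u_j(w),\cdot)\Bigr].
\end{align*}
Entrywise, $0\le Z_a\le128L(R+RQ)$. The kernel is therefore dominated by a fixed matrix whose row and column sums are at most $1-h/2$. So the stopping probability is at least $h/2$, and every occupancy is at most $2/(h|\cW|)$ under any play.

\subsection{The automata}
A \emph{sojourn} is a maximal run of consecutive steps at one node. During a sojourn at an opponent's node $u$, the automaton uses the price $0$ for the first $K$ steps and records the mean $\hat x_u$ of the owner's $K$ actions. After that, it uses a grid price that maximizes $p\hat x_u-\varphi(p)$.

Suppose next that it enters its own node $w$ from an input $u$ of $w$, having just collected $K$ samples at $u$. Throughout this sojourn, it plays $a=4$ with probability equal to the average of $\clip F_{w,j}(\hat x_u)$ over the indices $j$ with $u_j(w)=u$. In every other sojourn at its own nodes, it plays $a=0$.

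The automaton stores two counters and a subset of $\{1,2\}$, so it has $O(K^2)$ memory states.

\subsection{The gain from deviating}
Fix a joint policy $\pi$. Let $x_w\in[0,4]$ be the owner's mean action at $w$, and write $F_w=F_w(x)$. Define an auxiliary game $\Gamma_0$ with the same states, actions and initial distribution as $\Gamma$, with kernel $Q$, and with rewards
\[
\text{owner:}\quad aF_w-pa+\varphi(p),\qquad\qquad\text{reader:}\quad pa-\varphi(p).
\]
Denote its rewards by $r_i^0$ and its values by $V_i^0$.

\begin{lemma}\label{lem:expansion}
For each player $i$,
\[
V_i^\Gamma(\sigma_i;\pi_{-i})-V_i^\Gamma(\pi)
=\eta\bigl[V_i^0(\sigma_i;\pi_{-i})-V_i^0(\pi)\bigr]+O(\eta^2/h^3).
\]
\end{lemma}

\begin{proof}
Let $g(w)=x_w$ at the opponent's nodes and $g(w)=0$ at the nodes of $i$. Put $U=(I-Q)^{-1}g$, so that $\|U\|_\infty=O(1/h)$. Under either $\pi$ or $(\sigma_i;\pi_{-i})$,
\[
\E\sum_tU(s_t)=\avg_wU(w)+\E\sum_t\bigl((Q+\eta Z_{a_t})U\bigr)(s_t).
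\]
Since $U-QU=g$, this gives
\[
\E\sum_tg(s_t)=\avg_wU(w)+\eta\,\E\sum_t(Z_{a_t}U)(s_t).
\]
The left-hand side is the expected total of the terms $a$ that $i$ receives as a reader.

At a node $w$ of player $i$, we have
\[
(Z_aU)(w)=(Z_0U)(w)+a\sum_jm_{w,j}\,g(u_j(w))=(Z_0U)(w)+a(F_w-b_w).
\]
At an opponent's node, $(Z_aU)(w)$ has conditional mean $(Z_{x_w}U)(w)$. Let $\beta(w)$ be $(Z_0U)(w)$ in the first case and $(Z_{x_w}U)(w)$ in the second. Under both profiles, then,
\[
V_i^\Gamma=\avg_wU(w)+\eta\,\E\sum_t\bigl[\beta(s_t)+r_i^0(s_t,a_t,p_t)\bigr].
\]
Each summand is $O(1/h)$, and a transition from $\eta Z_a$ occurs during the episode with probability $O(\eta/h)$. By Lemma~\ref{lem:coupling}, replacing the kernel with $Q$ changes the last expectation by $O(\eta/h^3)$. Under $Q$, the law of the states does not depend on the actions, so the terms involving $U$ and $\beta$ cancel between the two profiles.
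\end{proof}

\begin{lemma}\label{lem:fenchel}
With $H=4/(3h)$,
\[
\sum_i\bigl[V_i^0(\sigma_i;\pi_{-i})-V_i^0(\pi)\bigr]
\ge H\Bigl(\tfrac12\avg_we_w^2-O\bigl(Kh+K^{-1/2}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta=Kh+K^{-1/2}$. In $\Gamma_0$, every node has occupancy $H/|\cW|$. The length of a sojourn is geometric with mean $1/h$, independently of the actions and of how the sojourn ends. Sojourns entered from $u$ account for a fraction $R(w,u)/4$ of the occupancy of $w$. Also, $\E|\hat x_u-x_u|\le2/\sqrt K$. We fix $w$, write $z=\clip F_w$, and compute rewards per unit of occupancy of $w$.

Under $\pi$, the two rewards add up to $x_wF_w$ in expectation.

Suppose the owner deviates. By \eqref{eq:additive}, the owner's mean action is
\[
\bar a=(1-h)^{K-1}\cdot\frac12\sum_j\E\bigl[\clip F_{w,j}(\hat x_{u_j(w)})\bigr]=z+O(\Delta).
\]
Given the state, the reader's price is independent of the past and of the owner's action. Since $\varphi(p)\ge pz-z^2/2$, the owner earns
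\[
\bar a\,(F_w-\E p)+\E\varphi(p)\ge zF_w-z^2/2-O(\Delta)=\varphi(F_w)-O(\Delta).
\]

Suppose the reader deviates. The first $K$ steps of sojourns account for at most a fraction $Kh$ of the occupancy. At later steps, the owner's action is independent of $\hat x_w$, and the chosen price satisfies
\[
px_w-\varphi(p)\ge\psi(x_w)-2\Lambda|\hat x_w-x_w|-4/K .
\]
So the reader earns at least $\psi(x_w)-O(\Delta)$.

It remains to check that
\begin{equation}\label{eq:fenchel}
\varphi(F_w)+\psi(\xi)-\xi F_w\ge\tfrac12(\xi-z)^2\qquad\text{for all }\xi\in[0,4].
\end{equation}
On $[0,1]$ we have $\psi(\xi)=\xi^2/2$. There \eqref{eq:fenchel} holds because $\xi\mapsto\xi F_w-\xi^2/2$ is $1$-strongly concave and is maximized at $z$. On $[1,4]$ we have $\psi(\xi)=\frac12+\Lambda(\xi-1)$. There the left-hand side has slope $\Lambda-F_w\ge8$, while the right-hand side has slope at most $4$. Taking $\xi=x_w$ and summing over $w$ proves the lemma.
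\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Suppose that $\pi$ does not decode to a $\theta$-solution. By \eqref{eq:residual} and the two lemmas, the total gain is at least
\[
\eta H\Bigl(\vartheta/2-O\bigl(K^{-1/2}+Kh+\eta/h^2\bigr)\Bigr).
\]
Choose successively $K=\Theta(\vartheta^{-2})$, $h=\Theta(\vartheta^3)$ and $\eta=\Theta(\vartheta h^2)$ so that the error term is at most $\vartheta/4$. After the rewards are divided by $5$, the gain is at least $\eta\vartheta/20$. Properties (i)--(iii) follow for a sufficiently large $M=\theta^{-O(1)}$.
\end{proof}

\section{From bounded memory to stationary deviations}\label{app:compiler}

Take $\Gamma,\sigma_1,\sigma_2,M$ from Proposition~\ref{prop:base} and $\Phi$ from Lemma~\ref{lem:cnf}. Increase $M$, keeping it $\theta^{-O(1)}$ and dependent only on $\theta$, so that it is a power of two, clauses have length at most $M$, and the fraction in Lemma~\ref{lem:cnf} is at least $1/M$. Pad both memory sets to $\cM=\mathbb F_2^{\log_2M}$. In this appendix, $P$ and $r_i$ denote the kernel and rewards of $\Gamma$, and $a$ denotes a joint action of $\Gamma$. Put
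\begin{gather*}
g=1-\frac1{4M},\qquad\zeta=\frac1{8M},\qquad D=4M^6,\qquad
\kappa=\frac{\zeta}{64M},\qquad\lambda=\zeta\kappa,\\
C=\frac{\kappa\lambda}{4M^2},\qquad\omega=\frac{C\zeta^2}{128MD^2},\qquad
J=\Bigl\lceil\frac{128M}{\omega\zeta^3}\Bigr\rceil .
\end{gather*}
The proof has three steps.
\begin{enumerate}
\item We add to the state a register for each player, rewritten before each move of $\Gamma$, and define stationary deviations that keep their encrypted memory in it.
\item We show that a player who does not know a solution pays a quadratic penalty for writing anything other than uniform noise.
\item We show that if the learner's writes are nearly uniform, then the deviations collect the gain of Proposition~\ref{prop:base}.
\end{enumerate}

\subsection{The game}
A \emph{play state} is a tuple $z=(s,\nu,c_1,c_2)$, with $s\in\cW$, a \emph{nonce} $\nu\in\{1,\dots,J\}$, and \emph{registers} $c_1,c_2\in\cM$. A \emph{record} is either a transition $e=(z,a,s')$ or a starting record $e=(*,s')$, where $s'\in\cW$. The \emph{locks} of player 1 are the pairs $(e,\nu')$, and those of player 2 are the triples $(e,\nu',c_1')$. We call $\nu'$ the \emph{new nonce} of the lock. Each lock $\ell$ also has its own \emph{key states}: a state $(\ell,X)$ for each clause $X$ of $\Phi$, and a state $(\ell,b)$ for each bit $b$.

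Below, unspecified rewards are zero and unassigned probability means that the episode stops.

\para{Play states}
At $z=(s,\nu,c_1,c_2)$, the players choose a joint action $a$ of $\Gamma$ at $s$ and receive $\omega r_i(s,a)$. With probability $P(s'\mid s,a)/g^2$, the game draws a uniform nonce $\nu'$ and moves to the lock $((z,a,s'),\nu')$. These probabilities sum to at most $g$, because $g^3\ge1-1/M$.

\para{Locks}
At a lock $\ell$, the owner chooses $c\in\cM$. The opponent chooses a \emph{test} $(y,\varsigma)\in(\cM\setminus\{0\})\times\{\pm1\}$. The owner pays the opponent
\[
\chi=\varsigma\,(-1)^{\langle y,c\rangle}.
\]
With probability $g$, the value $c$ is written in the owner's register. That is, the game moves from $(e,\nu')$ to $(e,\nu',c)$, or from $(e,\nu',c_1')$ to the play state $(s',\nu',c_1',c)$, where $s'$ is the last entry of $e$.

With probability $\lambda$, a \emph{key check} occurs instead. A clause $X$ is drawn uniformly from $\Phi$, and the game proceeds as follows:
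\[
\begin{array}{c|cc}
 & X\text{ positive} & X\text{ negative}\\ \hline
\chi=+1 & \text{return to $\ell$ with probability $1/4$} & \text{move to }(\ell,X)\\
\chi=-1 & \text{move to }(\ell,X) & \text{stop}
\end{array}
\]

\para{Key states}
Only the owner of $\ell$ acts at these states. At $(\ell,X)$, the owner picks a bit $b$ of $X$, and the game moves to $(\ell,b)$ with probability $1/2$. At $(\ell,b)$, the owner picks $0$ or $1$. After $1$, the game returns to $\ell$ with probability $1/2$; after $0$, it stops.

\medskip
All stopping probabilities are at least $\zeta$, and each player has at most $2M$ actions per state. The use of a zero-sum side game to enforce uniform play goes back to Alth\"ofer's games \cite{Alt94,BPR16}, and encoding a truth assignment in a memoryless policy appears in \cite{Lit94}. The new feature here is that the assignment controls the strength of the side game.

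\para{Initial distribution}
Let $\rho_0$ be uniform on the locks $((*,s'),\nu')$. Give each lock with a starting record the weight $1/(|\cW|J)$. Give each lock with record $((s,\nu,c_1,c_2),a,s')$ the weight
\[
\frac{M}{|\cW|J}\cdot\frac{P(s'\mid s,a)}{g^2J}.
\]
The total weight is at most $(1+M)(1+M^5)\le D$, independently of $J$. Let $\rho_1$ be the normalized weights, and start the game from $\rho=(1-\kappa)\rho_0+\kappa\rho_1$.

Call the \emph{simplified game} the one that starts from $\rho_0$ and stops whenever a key check would occur. Its successive play states trace an episode of $\Gamma$, which begins with probability $g^2$. Each nonce is uniform and independent of the accompanying state of $\Gamma$. By Proposition~\ref{prop:base}(ii), the play states with given $(s,\nu)$ have total occupancy at most $M/(|\cW|J)$. So the occupancy of each lock is at most its weight, and
\begin{equation}\label{eq:domination}
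\text{in the simplified game, under any play, each lock $\ell$ has occupancy at most $D\rho_1(\ell)$.}
\end{equation}

\para{The decoder}
Given a joint policy $\pi$, define a joint policy $\bar\pi$ of $\Gamma$ by averaging $\pi(\cdot\mid s,\nu,c_1,c_2)$ uniformly over $(\nu,c_1,c_2)$. For each lock $\ell$, define a truth assignment in which $b$ is true if $\pi$ plays $1$ at $(\ell,b)$ with probability at least $1/2$. We call $\pi$ \emph{revealing} if $\bar\pi$, or one of these assignments, decodes to a $\theta$-solution. In that case a $\theta$-solution can be found from $\pi$ in polynomial time.

\subsection{The deviations}
Fix a satisfying assignment of $\Phi$. It is used only in the analysis. For each nonce $\nu$, player $i$ draws a \emph{seed} consisting of a pad $k_\nu\in\cM$, a test $(y_\nu,\varsigma_\nu)$, and a number $\xi_\nu\in[0,1]$. All of these are uniform and independent. The seeds determine the following deterministic stationary policy, whose law is $\mu_i$.
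\begin{itemize}
\item At an own lock with new nonce $\nu'$, choose $m'+k_{\nu'}$. Here $m'=0$ for a starting record, and $m'=\operatorname{upd}_i(c_i+k_\nu,s,a,s')$ for the record $((s,\nu,c_1,c_2),a,s')$.
\item At an opponent's lock with new nonce $\nu'$, choose the test $(y_{\nu'},\varsigma_{\nu'})$.
\item At the play state $(s,\nu,c_1,c_2)$, choose the $\xi_\nu$-quantile of $\sigma_i(\cdot\mid s,c_i+k_\nu)$.
\item At own key states, follow the satisfying assignment, and pick in each clause a bit that satisfies it.
\end{itemize}

Let $\tilde\sigma_i$ be the history-dependent rule that acts in the same way, but generates a new seed at every draw of a nonce, even if that nonce has appeared before. The nonces in the initial state count as draws. The two rules can be coupled to agree until a nonce is repeated. An episode of length $l$ has at most $l+1$ draws, each uniform given the earlier ones. A repetition therefore has probability at most $\E[l^2]/J\le2/(\zeta^2J)$. By Lemma~\ref{lem:coupling},
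\begin{equation}\label{eq:collision}
\E_{\pi_i'\sim\mu_i}V_i(\pi_i';\pi_{-i})\ge V_i(\tilde\sigma_i;\pi_{-i})-\frac4{\zeta^3J}.
\end{equation}

From now on, fix a non-revealing $\pi$. Split values as $V_i=V_i^{\rm lock}+\omega V_i^{\rm play}$, according to where the rewards are collected. Let $q_\ell$ be the law under $\pi$ of the owner's action at $\ell$. Let $\delta_\ell$ be its total variation distance from the uniform law, and put
\[
B=\sum_\ell\rho_1(\ell)\,\delta_\ell^2 .
\]

\subsection{Rewards at the locks}

\begin{lemma}\label{lem:lock}
We have $\sum_i\bigl[V_i^{\rm lock}(\tilde\sigma_i;\pi_{-i})-V_i^{\rm lock}(\pi)\bigr]\ge CB$.
\end{lemma}

\begin{proof}
The lock rewards are zero-sum, so $\sum_iV_i^{\rm lock}(\pi)=0$.

Consider a lock $\ell$ and a stationary behavior of its owner at the key states. Let $U_X$ be the probability that the bit picked at $(\ell,X)$ is set to $1$, given that its state is reached. From $(\ell,X)$, the game returns to $\ell$ with probability $U_X/4$. By the table above, the probability of returning to $\ell$ through a key check, given the outcome $\chi$, has the form $\alpha+\chi\beta$, where
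\begin{equation}\label{eq:beta}
\beta=\frac{\lambda}{8|\Phi|}\Bigl(\sum_{X\text{ positive}}(1-U_X)+\sum_{X\text{ negative}}U_X\Bigr).
\end{equation}
At the deviator's own locks, $\beta=0$. At the opponent's locks, each clause falsified by the decoded assignment contributes at least $1/2$ to the sum in \eqref{eq:beta}. Since $\pi$ is non-revealing, $\beta\ge\lambda/(16M)$ there.

A \emph{session} at $\ell$ begins with an arrival that is not a return from a key check, and comprises all the returns that directly follow. The deviator's action at $\ell$ is constant during a session. It is also uniform conditionally on the history of play before the session, because the pad or test that it uses has not yet been used. The opponent's action is drawn afresh at each visit. Given the deviator's action, let $\bar\chi$ be the mean of $\chi$. The expected total payment $Y$ in the session satisfies $Y=\bar\chi+(\alpha+\bar\chi\beta)Y$, so
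\[
Y=\frac{\bar\chi}{1-\alpha-\bar\chi\beta}.
\]

If the deviator owns $\ell$, then $\beta=0$. Moreover $\E\bar\chi=0$, since $c$ is uniform and $y\ne0$. The session has expected value zero.

If the opponent owns $\ell$, then $\bar\chi=\varsigma\hat q(y)$, where $\hat q(y)=\sum_cq_\ell(c)(-1)^{\langle y,c\rangle}$. Averaging over $\varsigma$ gives
\[
\E_\varsigma Y=\frac{\beta\,\hat q(y)^2}{(1-\alpha)^2-\beta^2\hat q(y)^2}\ge\beta\,\hat q(y)^2 .
\]
By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_{y\ne0}\hat q(y)^2=M\sum_c\bigl(q_\ell(c)-1/M\bigr)^2\ge4\delta_\ell^2 .
\]
So the session is worth at least $4\beta\delta_\ell^2/M\ge\lambda\delta_\ell^2/(4M^2)$ to the deviator.

All sessions thus have nonnegative conditional expected value, and we keep only the first. It takes place at $\ell$ with probability at least $\kappa\rho_1(\ell)$. Summing over the two deviators covers every lock and gives $\kappa\lambda B/(4M^2)=CB$.
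\end{proof}

\subsection{Rewards at the play states}

\begin{lemma}\label{lem:play}
We have
\[
\sum_i\bigl[V_i^{\rm play}(\tilde\sigma_i;\pi_{-i})-V_i^{\rm play}(\pi)\bigr]\ge\frac1{4M}-\frac{8D\sqrt B}{\zeta}.
\]
\end{lemma}

\begin{proof}
We modify each of the processes involved in two ways. First, we pass to the simplified game. This changes the episode with probability at most $\kappa+\lambda/\zeta=2\kappa$. Second, we replace every register value chosen according to $\pi$ by an independent uniform value. By \eqref{eq:domination}, an optimal coupling at each lock changes the episode with probability at most $D\sum_\ell\rho_1(\ell)\delta_\ell\le D\sqrt B$. By Lemma~\ref{lem:coupling}, each of the four values in the statement changes by at most
\[
\frac2\zeta\bigl(2\kappa+D\sqrt B\bigr).
\]

In the modified processes, the triple $(\nu,c_1,c_2)$ at each play state is uniform and independent of the history of states and actions of $\Gamma$. For a deviator's register, this holds because its pad is new. Given that history, the actions prescribed by $\pi$ therefore have law $\bar\pi(\cdot\mid s)$.

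By induction, a deviator's decrypted register $c_i+k_\nu$ equals the memory of $\sigma_i$. Its action is drawn from $\sigma_i$ using the independent number $\xi_\nu$. The modified values are therefore exactly $g^2V_i^\Gamma(\bar\pi)$ and $g^2V_i^\Gamma(\sigma_i;\bar\pi_{-i})$.

Since $\pi$ is non-revealing, Proposition~\ref{prop:base}(iii) shows that the modified total gain is at least $g^2/M\ge1/(2M)$. The four errors add up to at most $1/(4M)+8D\sqrt B/\zeta$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
By \eqref{eq:collision} and Lemmas~\ref{lem:lock} and~\ref{lem:play}, every non-revealing $\pi$ satisfies
\[
\Gain(\pi)\ge\frac{\omega}{4M}+\Bigl(CB-\frac{8\omega D}{\zeta}\sqrt B\Bigr)-\frac8{\zeta^3J}.
\]
The term in parentheses is at least $-16\omega^2D^2/(C\zeta^2)=-\omega/(8M)$. Also $8/(\zeta^3J)\le\omega/(16M)$. Hence
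\[
\Gain(\pi)\ge\varepsilon_1:=\frac{\omega}{16M}.
\]

It remains to normalize the game. Add a sink with zero reward. Add also states with one action and zero reward, each of which moves to a sample from $\rho$ with probability $1/2$. Use enough of these that all other states form at most a $\zeta\varepsilon_1/32$ fraction of the total. At every state, redirect the stopping probability in excess of $\zeta$ to the sink. This makes the game discounted and changes no value. The gain from any initial state is at least $-4/\zeta$, so under the uniform initial distribution,
\[
\Gain(\pi)\ge\frac{\varepsilon_1}4-\frac4\zeta\cdot\frac{\zeta\varepsilon_1}{32}=\frac{\varepsilon_1}8 .
\]
Take $\varepsilon=\varepsilon_1/32$.

The numbers $1/\varepsilon$ and $1/\zeta$, and the bound $2M$ on the number of actions, depend only on $\theta$ and are $\theta^{-O(1)}$. The construction takes time polynomial in the size of the system and $1/\theta$. The two cases of Lemma~\ref{lem:source} now give the two claims.
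\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:regret}]
Let $\mu$ be an $\varepsilon$-CCE against deterministic stationary deviations, and let $p$ be its mass on revealing policies. Then
\[
2\varepsilon\ge\E_{\pi\sim\mu}\Gain(\pi)\ge4\varepsilon(1-p)-4p/\zeta,
\]
so $p\ge\varepsilon\zeta/4$. Decoding every policy in the list therefore finds a solution, which proves the theorem.

If a randomized learner has $\E[\Reg_i(T)]\le\varepsilon T$ for both players, the same inequality applies to the law of $\pi_n$ for a uniform $n\le T$. One run finds a solution with probability at least $\varepsilon\zeta/4$, so polynomially many runs suffice. Each of the guarantees in the corollary provides such a $T$ of polynomial size.
\end{proof}

\section{Learning in games with short episodes}

We now prove Theorem~\ref{thm:short}. Put $\gamma=1-\zeta$. The hypothesis is equivalent to
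\[
\varrho:=2(N-1)\gamma/\zeta<1,
\]
and it implies $1/\zeta<3/2$. The players compute as if the initial distribution were mixed with the uniform one, with weight $\varepsilon/24$. This changes average regrets by at most $\varepsilon/4$. We may therefore assume $\rho_{\min}:=\min_s\rho(s)\ge\varepsilon/(24S)$ and aim for average regret $3\varepsilon/4$.

\subsection{The method}
Choose an integer $D=O(\log(1/\varepsilon))$ with $2\gamma^D/\zeta\le\varepsilon/4$. Let $\cH_i$ be the set of histories $h=(s_0,a_0,\dots,s_k)$, with $k<D$, consisting of states and player $i$'s own actions. Its size is at most $H:=(SA)^D$. A \emph{virtual policy} assigns a mixed action to each such history and plays uniformly afterwards. We start from uniform $\sigma_{i,1}$ and uniform $\pi_{i,0}=\pi_{i,1}$.

After episode $n$, let $P_{i,n}$ be the kernel induced for $i$ by $\pi_{-i,n}$. Let $Q_{i,n}(h,a)$ be the expected remaining reward from playing $a$ at $h$ and then following $\sigma_{i,n}$ against $\pi_{-i,n}$. Player $i$ takes a projected gradient step on the counterfactual values of \cite{ZJBP07}:
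\begin{align*}
v_{i,n}(h,a)&=\rho(s_0)\prod_{t<k}P_{i,n}(s_{t+1}\mid s_t,a_t)\cdot Q_{i,n}(h,a),\\
\sigma_{i,n+1}(h)&=\proj\bigl(\sigma_{i,n}(h)+\eta\,v_{i,n}(h,\cdot)\bigr).
\end{align*}
Next, let $q_{i,n+1}(s,a)$ be the occupancy of the state $s$ and own action $a$ under $(\sigma_{i,n+1};\pi_{-i,n})$, and let $d_{i,n+1}(s)=\sum_aq_{i,n+1}(s,a)\ge\rho_{\min}$. The policy played is
\[
\pi_{i,n+1}(a\mid s)=q_{i,n+1}(s,a)/d_{i,n+1}(s).
\]
This last formula also holds for $n=0$. Each update takes $\poly(H)$ arithmetic operations.

The profile $(\pi_{i,n+1};\pi_{-i,n})$ also has occupancies $q_{i,n+1}$, by a standard argument \cite{Put94}. Indeed, $d_{i,n+1}$ solves
\[
d(s')=\rho(s')+\sum_{s,a}d(s)\,\pi_{i,n+1}(a\mid s)\,P_{i,n}(s'\mid s,a),
\]
and this system has a unique solution. In particular,
\begin{equation}\label{eq:projection}
V_i(\pi_{i,n+1};\pi_{-i,n})=V_i(\sigma_{i,n+1};\pi_{-i,n}).
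\end{equation}
Since $|v_{i,n}|\le2$, a gradient step moves each $\sigma_{i,n}(h)$ by at most $A\eta$ in total variation. Against fixed opponents, Lemma~\ref{lem:coupling} shows that it changes the value, and the occupancies in $\ell^1$, by at most $2A\eta/\zeta^2\le5A\eta$.

\subsection{Stability}
Define
\[
e_n=\max_i\sum_sd_{i,n}(s)\,\TV\bigl(\pi_{i,n}(s),\pi_{i,n-1}(s)\bigr),
\qquad\bar e=\frac{10A\eta}{1-\varrho}.
\]

\begin{lemma}\label{lem:stability}
If $4\bar e\le(1-\varrho)\rho_{\min}$, then $e_n\le\bar e$ for all $n$.
\end{lemma}

\begin{proof}
We have $e_1=0$. Suppose that $e_n\le\bar e$. When two coupled episodes first differ in some player's action, their current states agree, and each lasts at most $\gamma/\zeta$ further steps in expectation. Hence each $d_{i,n}$ is within $(2\gamma/\zeta)e_n\le e_n$, in $\ell^1$, of the state occupancies of $\pi_{n-1}$. It follows that, for all players $i,j$ and states $s$,
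\[
d_{i,n}(s)\le\bigl(1+2e_n/\rho_{\min}\bigr)\,d_{j,n}(s).
\]

To pass from $q_{i,n}$ to $q_{i,n+1}$, first change the opponents' policies and then take the gradient step. In the first change, player $i$'s action also agrees at the step where the episodes first differ. Therefore
\begin{align*}
\|q_{i,n+1}-q_{i,n}\|_1
&\le\frac{2\gamma}\zeta\sum_{j\ne i}\sum_sd_{i,n}(s)\TV\bigl(\pi_{j,n}(s),\pi_{j,n-1}(s)\bigr)+5A\eta\\
&\le\varrho\bigl(1+2e_n/\rho_{\min}\bigr)e_n+5A\eta
\le\frac{1+\varrho}2\,\bar e+\frac{1-\varrho}2\,\bar e=\bar e .
\end{align*}
Finally, at each state,
\begin{align*}
d_{i,n+1}(s)\,\|\pi_{i,n+1}(s)-\pi_{i,n}(s)\|_1
&\le\|q_{i,n+1}(s,\cdot)-q_{i,n}(s,\cdot)\|_1+|d_{i,n+1}(s)-d_{i,n}(s)|\\
&\le2\,\|q_{i,n+1}(s,\cdot)-q_{i,n}(s,\cdot)\|_1 .
\end{align*}
Summing over $s$ gives $e_{n+1}\le\bar e$.
\end{proof}

\subsection{The regret bound}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
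For a virtual policy $\sigma$, let $\sigma[h]\in[0,1]$ be the product of its action probabilities along $h$. The performance difference identity on the history tree reads
\[
V_i(\sigma;\pi_{-i,n})-V_i(\sigma_{i,n};\pi_{-i,n})
=\sum_{h\in\cH_i}\sigma[h]\,\bigl\langle v_{i,n}(h,\cdot),\,\sigma(h)-\sigma_{i,n}(h)\bigr\rangle .
\]
The weights $\sigma[h]$ do not depend on $n$. For each $h$, the usual bound for projected gradient ascent \cite{Zin03} shows that the inner products sum over $n\le T$ to at most $1/\eta+2A\eta T$. Every stationary policy agrees for $D$ steps with some virtual policy, and their values differ by at most $2\gamma^D/\zeta\le\varepsilon/4$.

Take $\eta=c\,\varepsilon\rho_{\min}/(AH)$, with $c>0$ small in terms of $\varrho$, so that Lemma~\ref{lem:stability} applies. Together with Lemma~\ref{lem:coupling} and \eqref{eq:projection}, it gives
\[
V_i(\pi_n)\ge V_i(\pi_{i,n+1};\pi_{-i,n})-3\bar e
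\ge V_i(\sigma_{i,n};\pi_{-i,n})-5A\eta-3\bar e .
\]
Consequently,
\[
\frac{\Reg_i(T)}T\le\frac\varepsilon4+\frac H{\eta T}+\bigl(2AH\eta+5A\eta+3\bar e\bigr).
\]
The last term is at most $\varepsilon/4$ for small $c$. The middle term is at most $\varepsilon/4$ once
\[
T\ge T_0:=\frac{4H}{\eta\varepsilon}=(SA)^{O(\log(1/\varepsilon))}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKSS13}
Y.~Abbasi-Yadkori, P.~Bartlett, V.~Kanade, Y.~Seldin, and C.~Szepesv\'ari.
Online learning in Markov decision processes with adversarially chosen transition probability distributions.
In \emph{NeurIPS}, 2013.

\bibitem{Alt94}
I.~Alth\"ofer.
On sparse approximations to randomized strategies and convex combinations.
\emph{Linear Algebra and its Applications}, 199, 1994.

\bibitem{BPR16}
Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein.
Can almost everybody be almost happy? PCP for PPAD and the inapproximability of Nash.
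In \emph{ITCS}, 2016. arXiv:1504.02411.

\bibitem{BJY20}
Y.~Bai, C.~Jin, and T.~Yu.
Near-optimal reinforcement learning with self-play.
In \emph{NeurIPS}, 2020.

\bibitem{CDT09}
X.~Chen, X.~Deng, and S.-H.~Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem{DGZ23}
C.~Daskalakis, N.~Golowich, and K.~Zhang.
The complexity of Markov equilibrium in stochastic games.
In \emph{COLT}, 2023.

\bibitem{DLMWY23}
X.~Deng, N.~Li, D.~Mguni, J.~Wang, and Y.~Yang.
On the complexity of computing Markov perfect equilibrium in general-sum stochastic games.
\emph{National Science Review}, 10(1), 2023.

\bibitem{ELSKM23}
L.~Erez, T.~Lancewicki, U.~Sherman, T.~Koren, and Y.~Mansour.
Regret minimization and convergence to equilibria in general-sum Markov games.
In \emph{ICML}, 2023. arXiv:2207.14211.

\bibitem{FKPP26}
G.~Farina, A.~Kontogiannis, I.~Panageas, and V.~Pollatos.
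The complexity of computing coarse correlated equilibria in Markov games with a single controller.
arXiv:2607.10897, 2026.

\bibitem{FGK23}
D.~J.~Foster, N.~Golowich, and S.~M.~Kakade.
Hardness of independent learning and sparse equilibrium computation in Markov games.
In \emph{ICML}, 2023. arXiv:2303.12287.

\bibitem{GLMV22}
A.~Giannou, K.~Lotidis, P.~Mertikopoulos, and E.~V.~Vlatakis-Gkaragkounis.
On the convergence of policy gradient methods to Nash equilibria in general stochastic games.
In \emph{NeurIPS}, 2022. arXiv:2210.08857.

\bibitem{JLWY21}
C.~Jin, Q.~Liu, Y.~Wang, and T.~Yu.
V-learning: a simple, efficient, decentralized algorithm for multiagent RL.
arXiv:2110.14555, 2021.

\bibitem{JMS23}
Y.~Jin, V.~Muthukumar, and A.~Sidford.
The complexity of infinite-horizon general-sum stochastic games.
In \emph{ITCS}, 2023.

\bibitem{Lit94}
M.~L.~Littman.
Memoryless policies: theoretical limitations and practical results.
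In \emph{From Animals to Animats 3}, 1994.

\bibitem{Ope26}
OpenAI.
The PCP-for-PPAD conjecture: a quasilinear reduction.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Put94}
M.~L.~Puterman.
\emph{Markov Decision Processes}.
Wiley, 1994.

\bibitem{Rub18}
A.~Rubinstein.
Inapproximability of Nash equilibrium.
\emph{SIAM Journal on Computing}, 47(3), 2018.

\bibitem{HS89}
S.~Hart and D.~Schmeidler.
Existence of correlated equilibria.
\emph{Mathematics of Operations Research}, 14(1), 1989.

\bibitem{Sha53}
L.~S.~Shapley.
Stochastic games.
\emph{Proceedings of the National Academy of Sciences}, 39(10), 1953.

\bibitem{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
In \emph{ICML}, 2003.

\bibitem{ZJBP07}
M.~Zinkevich, M.~Johanson, M.~Bowling, and C.~Piccione.
Regret minimization in games with incomplete information.
In \emph{NeurIPS}, 2007.

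\end{thebibliography}

\end{document}
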